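\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=16cm,totalheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cML}{\mathcal{ML}}
\newcommand{\cCP}{\mathcal{CP}}
\newcommand{\cHE}{\mathcal{HE}}
\newcommand{\cQF}{\mathcal{QF}}
\newcommand{\cAF}{\mathcal{AF}}
\newcommand{\cGH}{\mathcal{GH}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\II}{I\hspace{-0.1cm}I}
\newcommand{\omom}{\omega_{WP}\oplus\overline{\omega_{WP}}}
\newcommand{\cmc}{\mathrm{CMC}}
\newcommand{\PSL}{\mathrm{PSL}}
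\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof that Wick rotations are symplectic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed surface of genus at least $2$. Scarinci and Schlenker showed that the ``Wick rotations'' from hyperbolic structures on $S\times\R$ to globally hyperbolic anti-de Sitter or de Sitter structures, defined by matching pleated, minimal or CMC surfaces, are $C^1$ and symplectic. They also showed that the same holds, up to constant factors, for the double earthquake and double harmonic maps.

We give a short proof of these results. For pleated surfaces, two convexity inequalities give the derivative of a complex earthquake with respect to its lamination, and the symplectic statements follow by expanding a quadratic polynomial. For smooth surfaces they follow by writing the Goldman form in a moving frame. The proof uses no transverse cocycles, train tracks, Schl\"afli formulas or renormalized volumes.
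\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection*{Notations}

Throughout, $S$ is a closed oriented surface of genus at least $2$, $\Gamma=\pi_1S$ and $M=S\times\R$. We write $\cT$ for the Teichm\"uller space of $S$, $\cML$ for its space of measured laminations and $\cCP$ for its space of complex projective structures. The complex manifold of conjugacy classes of non-elementary representations $\Gamma\to\PSL(2,\C)$ is denoted by $\cX$. It contains $\cT$.

Surfaces in $M$ are isotopic to $S\times\{0\}$, and are space-like when $M$ is Lorentzian. If $N$ is the upward or future unit normal, the shape operator $B$ is defined by $\nabla N=\la N,N\ra B$. We denote by $I$ the induced metric, by $\II=I(B\cdot,\cdot)$ the second fundamental form, by $\II_0$ its traceless part, and by $H=\tr B$ the mean curvature.

\subsection{Moduli spaces and their symplectic forms}

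A tangent vector to $\cX$ is represented by a first-order variation $\dot A$ of a flat connection, and
\begin{equation}\label{eq:goldman}
\omega(\dot A_1,\dot A_2)=\int_S2\tr(\dot A_1\wedge\dot A_2)
\end{equation}
is a holomorphic symplectic form, whose restriction to $\cT$ is a multiple of the Weil-Petersson form \cite{goldman}. We set
$$\omega_{WP}=\omega|_{\cT}~,\qquad \omega_G^i=-2\im\omega~.$$
On $T^*\cT$ we use $\omega_*=d\lambda_*$, where $\lambda_*$ is the Liouville form. A quadratic differential $q$, holomorphic for the conformal class $c=[I]$, is identified with the covector $\dot I\mapsto\int_S\la\dot I,\re q\ra_I\,da_I$. Normalizations vary in the literature; with these ones, all constants come out as stated in the arXiv version of \cite{SS}.

We consider three moduli spaces of metrics on $M$.
\begin{itemize}
\item The space $\cHE$ of hyperbolic ends, which are bounded below by a concave pleated surface and are complete above. The boundary at infinity identifies $\cHE$ with $\cCP$, and $\omega_G^i$ is pulled back to it by the holonomy. Taking the upper end embeds the quasifuchsian space $\cQF$ in $\cHE$.
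\item The space $\cGH_{-1}$ of globally hyperbolic maximal (GHM) anti-de Sitter metrics. The left and right holonomies identify it with $\cT\times\cT$ \cite{mess}. Its symplectic form $\omom$ is the form $\omega_{WP}$ of the left factor minus that of the right factor.
\item The space $\cGH_1$ of future complete GHM de Sitter metrics. The future boundary identifies it with $\cCP$ \cite{scannell}, so it also carries $\omega_G^i$.
\end{itemize}

\subsection{Wick rotations}

Theorems \ref{tm:pleated} to \ref{tm:earthquake} are due to Scarinci and Schlenker \cite{SS}. Our purpose is to prove them more simply.

\subsubsection{Convex pleated surfaces}

The pleated boundary of a hyperbolic end has an induced metric $m\in\cT$ and a bending lamination $l\in\cML$. Exactly one GHM anti-de Sitter manifold has the same data on the upper boundary of its convex core. This defines a map $W_\partial:\cHE\to\cGH_{-1}$, see also \cite{BB}.

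\begin{theorem}\label{tm:pleated}
$W_\partial:(\cHE,\omega_G^i)\to(\cGH_{-1},\omom)$ is a symplectic $C^1$ diffeomorphism.
\end{theorem}

\subsubsection{Minimal, maximal and CMC surfaces}

On a surface of constant mean curvature (CMC), $\II_0$ is the real part of a holomorphic quadratic differential, so $([I],\II_0)$ is a point of $T^*\cT$. Taking the data of the CMC-$H$ surface gives bijections (see Theorem \ref{tm:cmc-known})
$$\cmc^{AdS}_H:\cGH_{-1}\to T^*\cT\quad(H\in\R)~,\qquad \cmc^{dS}_H:\cGH_1\to T^*\cT\quad(H<-2)~.$$
A similar map $\cmc^{Hyp}_H$ is defined on two subsets of $\cQF$. For $H=0$ it is defined on the open set $\cAF$ of almost-Fuchsian metrics, those containing a minimal surface with principal curvatures in $(-1,1)$ \cite{uhlenbeck}. For $|H|<2$ it is defined on the set $\cAF'$ of metrics foliated by CMC surfaces whose mean curvature increases from $-2$ to $2$. In both cases the surface is unique by the maximum principle. When $\cAF'$ is treated as a manifold, its interior in $\cQF$ is meant.

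\begin{theorem}\label{tm:minimal}
$W_{min}=(\cmc^{AdS}_0)^{-1}\circ\cmc^{Hyp}_0:(\cAF,\omega_G^i)\to(\cGH_{-1},\omom)$ is smooth and symplectic.
\end{theorem}

\begin{theorem}\label{tm:cmc}
For $|H|<2$, $H'\in\R$ and $H''<-2$, the following maps are smooth and symplectic:
\begin{align*}
W^{AdS}_{H,H'}&=(\cmc^{AdS}_{H'})^{-1}\circ\cmc^{Hyp}_H:(\cAF',\omega_G^i)\to(\cGH_{-1},\omom)~,\\
W^{dS}_{H,H''}&=(\cmc^{dS}_{H''})^{-1}\circ\cmc^{Hyp}_H:(\cAF',\omega_G^i)\to(\cGH_1,\omega_G^i)~.
\end{align*}
\end{theorem}

The identity behind these two theorems (Proposition \ref{pr:smooth}) holds along every smooth family of CMC surfaces, with no hypothesis on foliations.

\subsection{Harmonic maps}

For $(c,q)\in T^*\cT$, let $m(c,q)\in\cT$ be the unique hyperbolic metric such that the harmonic map $(S,c)\to(S,m(c,q))$ isotopic to the identity has Hopf differential $q$ \cite{wolf}. The double harmonic map is $\cH(c,q)=(m(c,-iq),m(c,iq))$.

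\begin{theorem}\label{tm:harmonic}
$\cH:T^*\cT\to\cT\times\cT$ is a diffeomorphism, and $\cH^*(\omom)=-\omega_*$.
\end{theorem}

\subsection{Earthquakes}

For $l\in\cML$, let $L_l:\cT\to\R$ be its length and let $(E_{tl})_{t\in\R}$ be the left earthquake flow, so that $E_{-l}$ is the right earthquake. The double earthquake map is $\cE(m,l)=(E_l(m),E_{-l}(m))$. The homeomorphism
$$\delta:\cT\times\cML\to T^*\cT~,\qquad\delta(m,l)=d_mL_l~,$$
gives a smooth structure to its domain.

\begin{theorem}\label{tm:earthquake}
$\cE\circ\delta^{-1}$ is a $C^1$ diffeomorphism, and $(\cE\circ\delta^{-1})^*(\omom)=2\omega_*$.
\end{theorem}

Left earthquakes, right earthquakes and grafting are the values at $z=1,-1,-i$ of one family of maps $F_z:\cT\times\cML\to\cX$, the complex earthquakes. We deduce Theorems \ref{tm:pleated} and \ref{tm:earthquake} from a formula for the differential of $F_z\circ\delta^{-1}$, proved for all $z\in\C$ at once (Proposition \ref{pr:C1}).

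\subsection{Relation to earlier work}

The proof of Theorem \ref{tm:earthquake} in \cite{SS} uses Bonahon's transverse cocycles and shear coordinates \cite{bonahon96}, together with the theorem of S\"ozen and Bonahon \cite{SB} on the Thurston form of a train track. Theorem \ref{tm:pleated} is then obtained from the theorem of Krasnov and Schlenker \cite{KS09} that grafting is $C^1$ and symplectic. That theorem rests on Bonahon's differentiability results for bending \cite{bonahon98}, on his Schl\"afli formula and on the renormalized volume. Mazzoli has since given a direct proof of the dual Schl\"afli formula \cite{mazzoli1} and has extended \cite{KS09} to surfaces of constant curvature \cite{mazzoli2}. Theorems \ref{tm:minimal}, \ref{tm:cmc} and \ref{tm:harmonic} are deduced in \cite{SS} from the pleated case, further Schl\"afli formulas and a theorem of Loustau \cite{loustau}. Mazzoli, Seppi and Tamburelli \cite{MST} obtained another proof of Theorem \ref{tm:harmonic} from their para-hyperK\"ahler structure on $\cGH_{-1}$. None of these results is used here. The theorems of Krasnov--Schlenker and of Loustau, in the form needed in \cite{SS}, are reproved along the way.

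Several ingredients of our proof are known. The formula of Proposition \ref{pr:C1} was obtained with transverse cocycles in \cite{SS} for earthquakes and in \cite{KS09} for grafting. Analytic continuation from real to complex deformations is suggested in the introduction of \cite{KS09}, and is used in \cite{platis} for quasifuchsian space and in \cite{MS} for cusped surfaces. The objects of Section \ref{ssc:support} come from Mess's description of flat spacetimes \cite{mess,BB}, and their relation with vector fields on the circle can be found in \cite{gardiner,BS,diaf}. The computation of Section \ref{ssc:frame} is the comparison, familiar in physics, between the Chern-Simons \cite{AT,witten} and Hamiltonian \cite{moncrief} descriptions of $2+1$ gravity. What appears to be new is the proof of Lemma \ref{lm:key}. It replaces the differential calculus on $\cML$ by the two-sided comparison that is used in convex analysis to differentiate an envelope.

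\subsection{Content of the paper}

Section \ref{sc:background} states the classical results that we use. Section \ref{sc:wick} expresses $W_\partial$ and $\cE$ through a linear differential equation. Section \ref{sc:regularity} differentiates its solution with respect to the lamination, and Section \ref{sc:symplectic} deduces Theorems \ref{tm:pleated} and \ref{tm:earthquake}. The other three theorems are proved in Section \ref{sc:cmc}, which does not depend on Sections \ref{sc:wick} to \ref{sc:symplectic}.

\section{Background material}\label{sc:background}

\subsection{Parametrizations of the moduli spaces}

The following results are needed to define the maps of the introduction.

\begin{theorem}[Thurston, Hejhal; see \cite{dumas}]\label{tm:thurston}
The grafting map $Gr:\cT\times\cML\to\cCP$ is a homeomorphism, and $Gr(m,l)$ is the structure at infinity of the hyperbolic end with pleated boundary $(m,l)$. The holonomy map $\cCP\to\cX$ is a local biholomorphism.
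\end{theorem}

\begin{theorem}[Mess \cite{mess}]\label{tm:mess}
Each pair $(m,l)$ occurs on the upper boundary of the convex core of exactly one element of $\cGH_{-1}=\cT\times\cT$, namely $\cE(m,l)$. In particular $\cE$ is bijective.
\end{theorem}

\begin{theorem}[\cite{BBZ,ABBZ,moncrief,KS07}]\label{tm:cmc-known}
Every element of $\cGH_{-1}$ contains a unique closed CMC-$H$ surface for each $H\in\R$, and every element of $\cGH_1$ does for each $H<-2$. The resulting maps $\cmc_H^{AdS}$ and $\cmc_H^{dS}$ are bijective.
\end{theorem}

\begin{theorem}[Wolpert \cite{wolpert}, Kerckhoff \cite{kerckhoff}]\label{tm:wolpert}
The function $L_l$ is analytic, and the earthquake flow $E_{tl}$ is generated by the vector field $X_l$ defined by $\omega_{WP}(X_l,\cdot)=dL_l$. The map $(m,l)\mapsto X_l(m)$ is a homeomorphism onto $T\cT$; equivalently, $\delta$ is a homeomorphism.
\end{theorem}

For the constant and the sign in this duality, starting from \eqref{eq:goldman}, see \cite{ablondi}, where the form $2\omega$ is used.

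\subsection{The hyperbolic plane}\label{ssc:plane}

The form $\la X,Y\ra=2\tr(XY)$ on $\fg=\mathfrak{sl}(2,\R)$ has signature $(2,1)$. We identify $\bbH^2$ with one sheet of $\{\la x,x\ra=-1\}$, and $\partial\bbH^2$ with the set of rays in the corresponding half $\cN$ of the null cone. A unit space-like vector $\xi$ represents the geodesic $\xi^\perp\cap\bbH^2$, co-oriented towards $\{\la\xi,\cdot\ra>0\}$. The isometry $\exp(t\xi)$ translates by $t$ along this geodesic. We choose the sheet so that, for $t>0$, it moves to the left of an observer crossing in the positive direction.

Let $\rho$ be the holonomy of a point $m\in\cT$. We use two classical facts.
\begin{itemize}
\item The union of the complete simple geodesics of $(S,m)$ is nowhere dense (Birman and Series \cite{birman-series}). So there is an open disk $D\subset\bbH^2$, with center $x_0$, whose orbit meets no leaf of any lifted lamination.
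\item For $\rho':\Gamma\to\PSL(2,\C)$ near $\rho$ there is an embedding $h_{\rho'}:\partial\bbH^2\to\C P^1$ conjugating $\rho$ to $\rho'$, with $h_\rho=\mathrm{id}$. It is holomorphic in $\rho'$, and jointly continuous in $\rho'$ and the boundary point (Ahlfors and Bers \cite{AB}). By Cauchy's formula its derivatives in $\rho'$ are also jointly continuous.
\end{itemize}
We write $h_{\rho'}(\xi)\in\mathfrak{sl}(2,\C)$ for the unit infinitesimal translation whose attracting and repelling fixed points are the images of those of $\xi$.

\section{Wick rotations and complex earthquakes}\label{sc:wick}

\subsection{Complex earthquakes}

For $z=x-iy$ with $y\geq0$, let $F_z(m,l)\in\cX$ be the holonomy of $Gr(E_{xl}(m),yl)$, and let $F_{\bar z}(m,l)$ be its complex conjugate. This is the quakebend, or complex earthquake, of \cite{EM,mcmullen}. It is continuous in $(z,m,l)$. By Theorems \ref{tm:thurston} and \ref{tm:mess},
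\begin{equation}\label{eq:maps}
\cE=(F_1,F_{-1})~,\qquad hol\circ Gr=F_{-i}~,\qquad W_\partial=\cE\circ Gr^{-1}~.
\end{equation}
An isolated leaf $\xi$ of weight $1$ displaces everything beyond it by $\exp(z\xi)$. To check the sign, take for $\xi$ the imaginary axis of the upper half-plane, crossed from right to left: the earthquake acts by $w\mapsto e^{-x}w$ and the grafting by $w\mapsto e^{iy}w$.

\subsection{A differential equation}\label{ssc:ode}

Fix $m$, $\rho$, $D$ and $x_0$ as in Section \ref{ssc:plane}, and let $\Gamma$ act on $\fg$ through $\rho$. We view $l\in\cML$ as an invariant measure on the geodesics of $\bbH^2$, so that convergence in $\cML$ is weak convergence. Every leaf is co-oriented away from $x_0$.

Fix $\gamma\neq1$ in $\Gamma$ and put $v=\gamma x_0-x_0\in\fg$. Let $K$ be the set of geodesics separating $D$ from $\gamma D$. It is compact, and it is open among the geodesics that miss both disks. On $K$ the function $\la\xi,v\ra$ is bounded below by a positive constant. Set
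$$\tau_l(\gamma)=\int_K\xi\,dl(\xi)~,\qquad T=\la\tau_l(\gamma),v\ra~.$$
The leaves of $l$ in $K$ are ordered by the point where they cross $[x_0,\gamma x_0]$. If $T>0$, let $t\mapsto\xi(t)$, $0<t<1$, be the monotone parametrization of these leaves which sends $dt$ to the probability measure $T^{-1}\la\xi,v\ra\,dl$. It is constant on an interval for each atom. Set
$$r(t)=\frac T{\la\xi(t),v\ra}~,\qquad p(t)=\int_0^tr(s)\xi(s)\,ds~.$$
Thus $r\,dt$ is sent to $dl$. If $T=0$, set $r=0$ and $p=0$. In both cases
\begin{equation}\label{eq:p}
p(0)=0~,\qquad p(1)=\tau_l(\gamma)~,\qquad \la p(t),v\ra=tT~,\qquad r+|\dot p|\leq CT~,
\end{equation}
with $C$ independent of $l$. For a sequence $l_n$ we write $T_n,\xi_n,r_n,p_n$.

\begin{lemma}\label{lm:convergence}
If $l_n\to l$, then $r_n\to r$ and $\dot p_n\to\dot p$ boundedly almost everywhere. If $T>0$, then also $\xi_n\to\xi$ almost everywhere.
\end{lemma}

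\begin{proof}
The restrictions of $l_n$ to $K$ converge weakly, so $T_n\to T$. If $T=0$ we conclude by \eqref{eq:p}. Suppose that $T>0$. Weak convergence of probability measures on a segment implies that their quantile functions converge almost everywhere. So, for almost every $t$, any limit point $\eta$ of $\xi_n(t)$ crosses $[x_0,\gamma x_0]$ at the same point as $\xi(t)$. Now $\xi(t)$ is in the support of $l$, hence is a limit of leaves of $l_n$, and these do not cross $\xi_n(t)$. So $\eta$ is not transverse to $\xi(t)$, and $\eta=\xi(t)$.
\end{proof}

For $\rho'$ near $\rho$, let $P:[0,1]\to\mathrm{SL}(2,\C)$ be the solution of
\begin{equation}\label{eq:ode}
\dot P=z\,r(t)\,P\,h_{\rho'}(\xi(t))~,\quad P(0)=1~,\qquad\text{and set}\quad R_z(\rho',l)(\gamma)=P(1)\rho'(\gamma)~.
\end{equation}
By Section \ref{ssc:plane} and Lemma \ref{lm:convergence}, $R_z(\rho',l)(\gamma)$ is holomorphic in $(z,\rho')$ and continuous in $(z,\rho',l)$.

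When $\rho'$ is Fuchsian, $R_z(\rho',l)$ represents $F_z([\rho'],l)$. Indeed, if $l$ is a multicurve whose leaves in $K$ are $\eta_1,\dots,\eta_k$, with weights $a_1,\dots,a_k$, then $P(1)$ is the ordered product of the $\exp(za_jh_{\rho'}(\eta_j))$, which is the definition of the quakebend. The general case follows by density. We record two consequences.
\begin{enumerate}
\item[(a)] The derivatives of $F_z(m,l)$ in $(z,m)$, of every order, are continuous in $(z,m,l)$. In particular $X_l=\partial_zF_z|_{z=0}$ and $dL_l$ depend continuously on $l$ in the local $C^1$ topology.
\item[(b)] For $\rho'=\rho$ the equation is $\dot P=zP\dot p$. Differentiating at $z=0$ shows that the cocycle $\tau_l$ represents $X_l(m)\in T_m\cT=H^1(\Gamma,\fg)$.
\end{enumerate}

\section{Regularity of the complex earthquake map}\label{sc:regularity}

\subsection{Support functions}\label{ssc:support}

Let $\cV$ be the space of continuous functions $\psi:\cN\to\R$, homogeneous of degree $1$, such that for each $\gamma\in\Gamma$ there is $\tau_\psi(\gamma)\in\fg$ with
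$$\psi(\nu)-\psi(\gamma^{-1}\nu)=\la\tau_\psi(\gamma),\nu\ra\qquad\text{for all }\nu\in\cN~.$$
Then $\tau_\psi$ is a cocycle, and the linear functions $\la b,\cdot\ra$ give the coboundaries. If $\tau_\psi=0$, then $\psi$ vanishes on the null eigenvectors of all $\gamma\ne1$, and these are dense in $\cN$. So $\psi\mapsto\tau_\psi$ is injective, and $\cV$ is finite-dimensional.

We represent points of $\partial\bbH^2$ by the vectors $\nu\in\cN$ with $\la\nu,x_0\ra=-1$, and let $\|\psi\|$ be the maximum of $|\psi|$ on this circle. Elements of $\cV$ arise both from variations of the metric and from laminations.

\begin{lemma}\label{lm:metric}
Let $\psi\in\cV$, and let $\rho_s$ be a smooth path of Fuchsian representations with $\rho_0=\rho$ and $(\partial_s\rho_s)\rho^{-1}=\tau_\psi$ at $s=0$. Let $\xi$ be a geodesic with endpoints $\nu_\pm$. Then $\partial_sh_{\rho_s}(\xi)|_{s=0}=[\sigma,\xi]$ for any $\sigma\in\fg$ such that $\la\sigma,\nu_\pm\ra=\psi(\nu_\pm)$.
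\end{lemma}

\begin{proof}
The Killing field $\sigma$ vanishes at $\nu\in\partial\bbH^2$ exactly when $\la\sigma,\nu\ra=0$. So vector fields on $\partial\bbH^2$ correspond equivariantly to homogeneous functions on $\cN$, with $\sigma$ corresponding to $\la\sigma,\cdot\ra$. Differentiating $h_{\rho_s}\circ\rho(\gamma)=\rho_s(\gamma)\circ h_{\rho_s}$ shows that the field $\partial_sh_{\rho_s}|_{s=0}$ corresponds to an element of $\cV$ with cocycle $\tau_\psi$, hence to $\psi$. Therefore $h_{\rho_s}$ and $\exp(s\sigma)$ move the endpoints of $\xi$ in the same way to first order.
\end{proof}

For $l\in\cML$ and $\nu\in\cN$, we integrate over all leaves to define
$$\phi_l(\nu)=\int\max(\la\xi,\nu\ra,0)\,dl(\xi)~.$$
This is the support function of the flat spacetime associated to $(m,l)$, and $p$ is a path in its initial singularity. We only need the following properties.

\begin{lemma}\label{lm:support}
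Let $l,l'\in\cML$.
\begin{enumerate}
\item $\phi_l\in\cV$, and its cocycle is $\tau_l$.
\item $\la p(t),\nu\ra\leq\phi_l(\nu)$ for all $\nu\in\cN$, with equality if $\nu$ is an endpoint of $\xi(t)$.
\item $\|\phi_{l'}-\phi_l\|\leq C\,|X_{l'}(m)-X_l(m)|$, with $C$ independent of $l$ and $l'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A leaf $\xi$ contributes to $\phi_l(\nu)$ only if it crosses the ray $[x_0,\nu)$. Suppose it does so at a point $y$ at distance $d$ from $x_0$, where the ray has unit tangent vector $y'$. Then $\nu=e^{-d}(y+y')$, so $\la\xi,\nu\ra\leq e^{-d}$. Unit segments have uniformly bounded transverse measure. Hence the integral converges uniformly in $\nu$, and $\phi_l$ is continuous.

The value $\phi_l(\gamma^{-1}\nu)$ is the same integral with the leaves co-oriented away from $\gamma x_0$. This reverses exactly the leaves in $K$. Since $\max(a,0)-\max(-a,0)=a$, the difference is $\la\tau_l(\gamma),\nu\ra$.

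(2) The number $\la p(t),\nu\ra$ is the integral of $\la\xi,\nu\ra$ over the leaves of $K$ which precede $\xi(t)$, together with part of the atom at $\xi(t)$ if there is one. This gives the inequality. Let $\nu$ be an endpoint of $\xi(t)$. Since no leaf crosses $\xi(t)$, we have $\la\xi,\nu\ra\geq0$ on the preceding leaves, $\la\xi(t),\nu\ra=0$, and $\la\xi,\nu\ra\leq0$ on all other leaves. This gives the equality.

(3) By (1) and linear algebra, $\phi_{l'}-\phi_l=\psi+\la b,\cdot\ra$ with $b\in\fg$ and $\|\psi\|\leq C|X_{l'}(m)-X_l(m)|$. It remains to bound $b$. At the ideal points of the component of $\bbH^2\setminus l$ containing $D$ we have $\phi_l=0\leq\phi_{l'}$, so $\la b,\nu\ra\geq-\|\psi\|$. This component is the convex hull of its ideal points, so $\la b,y\ra\geq-C\|\psi\|$ for all $y\in D$. Exchanging $l$ and $l'$ gives $\la b,y\ra\leq C\|\psi\|$. Since $D$ spans $\fg$, we get $|b|\leq C\|\psi\|$.
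\end{proof}

\subsection{Varying the lamination}

The next lemma is the main step. It says that, to first order, a change of the lamination has $z$ times the effect of the corresponding change of the metric.

\begin{lemma}\label{lm:key}
Let $l_n\to l$ and $\epsilon_n>0$, and suppose that $\psi_n=(\phi_{l_n}-\phi_l)/\epsilon_n$ converges to $\psi$ in $\cV$. Let $\rho_s$ be as in Lemma \ref{lm:metric}. Then, for all $z\in\C$ and $\gamma\in\Gamma$,
$$\frac{R_z(\rho,l_n)(\gamma)-R_z(\rho,l)(\gamma)}{\epsilon_n}\longrightarrow z\,\partial_sR_z(\rho_s,l)(\gamma)\big|_{s=0}~.$$
\end{lemma}

\begin{proof}
Set $w_n=(p_n-p)/\epsilon_n$. By \eqref{eq:p}, $w_n(0)=0$, $w_n(1)\to\tau_\psi(\gamma)$, and $\la w_n(t),v\ra=t\la w_n(1),v\ra$ is uniformly bounded. If $T>0$, then $T_n>0$ for large $n$, and Lemma \ref{lm:support}(2), applied to $l$ and to $l_n$, gives
\begin{equation}\label{eq:sandwich}
\begin{aligned}
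\la w_n(t),\nu\ra&\leq\psi_n(\nu)&&\text{if $\nu$ is an endpoint of $\xi(t)$}~,\\
\la w_n(t),\nu\ra&\geq\psi_n(\nu)&&\text{if $\nu$ is an endpoint of $\xi_n(t)$}~.
\end{aligned}
\end{equation}

\emph{Step 1: $w_n$ is uniformly bounded.} If $T=0$, this follows from \eqref{eq:p}, because $T_n/\epsilon_n=\la w_n(1),v\ra$. Suppose that $T>0$. Let $U\subset\fg$ be a small ball around $x_0$, such that $U$ lies in the cone over $D$ and $U+v$ lies in the cone over $\gamma D$. For $y\in U$, the segment from $y$ to $y+v$ meets the plane $\xi(t)^\perp$. The intersection point $y+sv$ is a combination of the two endpoints of $\xi(t)$ with bounded non-negative coefficients. The first inequality in \eqref{eq:sandwich} gives $\la w_n(t),y+sv\ra\leq C$, and therefore $\la w_n(t),y\ra\leq C'$. The same argument with $\xi_n(t)$ and the second inequality gives $\la w_n(t),y\ra\geq-C'$. This holds for all $y\in U$, with $C'$ independent of $n$ and $t$, so $w_n$ is bounded.

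\emph{Step 2: if $T>0$, then $[w_n(t),\xi(t)]\to\zeta(t):=\partial_sh_{\rho_s}(\xi(t))|_{s=0}$ for almost every $t$.} Let $\nu$ be an endpoint of $\xi(t)$. By Lemma \ref{lm:convergence}, we may assume that it is the limit of endpoints $\nu_n$ of $\xi_n(t)$. By \eqref{eq:sandwich} and Step 1,
$$\psi_n(\nu_n)\leq\la w_n(t),\nu_n\ra=\la w_n(t),\nu\ra+o(1)\leq\psi_n(\nu)+o(1)~.$$
So $\la w_n(t),\nu\ra\to\psi(\nu)$ at both endpoints. This means that, modulo $\R\xi(t)$, $w_n(t)$ converges to the vector $\sigma$ of Lemma \ref{lm:metric}. The claim follows.

\emph{Step 3: integration by parts.} Let $\dot P=zP\dot p$ and $\dot P_n=zP_n\dot p_n$, with $P(0)=P_n(0)=1$. The derivative of $P_nP^{-1}$ is $z\epsilon_nP_n\dot w_nP^{-1}$. Hence
$$\frac{P_n(1)P(1)^{-1}-1}{\epsilon_n}=zP_n(1)w_n(1)P(1)^{-1}+z^2\int_0^1P_n\big([w_n,\dot p]-(\dot p_n-\dot p)w_n\big)P^{-1}dt~.$$
By Lemma \ref{lm:convergence}, $\dot p_n\to\dot p=r\xi$ boundedly almost everywhere, so $P_n\to P$ uniformly. By Steps 1 and 2 and dominated convergence, the right-hand side tends to
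$$z\left(P(1)\tau_\psi(\gamma)P(1)^{-1}+z\int_0^1r\,P\zeta P^{-1}dt\right)~.$$
Differentiating \eqref{eq:ode} along $\rho'=\rho_s$ shows that the expression in parentheses is $(\partial_sR)R^{-1}$ at $s=0$, where $R=R_z(\rho_s,l)(\gamma)$. Multiplying on the right by $P(1)\rho(\gamma)$ gives the result.
\end{proof}

\subsection{The differential}

Write $F_{z,l}=F_z(\cdot,l):\cT\to\cX$, and extend its differential $\C$-linearly. Let $s_l=dL_l$, viewed as a section of $T^*\cT$. A tangent vector to $T^*\cT$ at $\delta(m,l)$ decomposes uniquely as
\begin{equation}\label{eq:split}
V=d_ms_l(\dot m)+\dot u~,\qquad\dot m\in T_m\cT~,\quad\dot u\in T^*_m\cT~,
\end{equation}
with $\dot u$ vertical. Define $\dot u^\sharp\in T_m\cT$ by $\omega_{WP}(\dot u^\sharp,\cdot)=\dot u$, so that $(dL_l)^\sharp=X_l$.

\begin{prop}\label{pr:C1}
For every $z\in\C$, the map $f_z=F_z\circ\delta^{-1}:T^*\cT\to\cX$ is $C^1$, and
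$$df_z(V)=d_mF_{z,l}(\dot m+z\dot u^\sharp)~.$$
\end{prop}

\begin{proof}
We first differentiate along a fiber. Let $u_n=\delta(m,l_n)$ tend to $u=\delta(m,l)$, with $\epsilon_n=|u_n-u|>0$. Then $l_n\to l$. By Lemma \ref{lm:support}(3), the sequence $(\phi_{l_n}-\phi_l)/\epsilon_n$ is bounded in the finite-dimensional space $\cV$. Along any subsequence on which it has a limit $\psi$, we have $(u_n-u)^\sharp/\epsilon_n\to[\tau_\psi]$. Lemma \ref{lm:key}, applied to generators of $\Gamma$, then shows that, in a chart of $\cX$,
$$f_z(m,u_n)-f_z(m,u)=z\,d_mF_{z,l}\big((u_n-u)^\sharp\big)+o(\epsilon_n)~.$$
Every subsequence contains one of this kind, so the estimate holds for the whole sequence. Thus the partial differential $\partial_uf_z(\dot u)=z\,d_mF_{z,l}(\dot u^\sharp)$ exists everywhere. It is continuous on $T^*\cT$ by property (a) of Section \ref{ssc:ode}.

Now work in a chart of $T^*\cT$, and go from $(m,u)$ to a nearby point $(m+\dot m,u+k)$ first along $s_l$ and then along a fiber. Since $f_z\circ s_l=F_{z,l}$ and $\partial_uf_z$ is continuous, the increment of $f_z$ is
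$$d_mF_{z,l}(\dot m)+\partial_uf_z\big(k-d_ms_l(\dot m)\big)+o(|\dot m|+|k|)~.$$
So $f_z$ is differentiable, with the stated differential. This differential is continuous, again by (a).
\end{proof}

\section{Double earthquakes and grafting are symplectic}\label{sc:symplectic}

\begin{prop}\label{pr:polynomial}
There are real $2$-forms $\alpha_0,\alpha_2$ on $T^*\cT$ such that $f_z^*\omega=\alpha_0+z\,\omega_*+z^2\alpha_2$ for all $z\in\C$.
\end{prop}

\begin{proof}
For real $z$ we have $F_{z,l}^*\omega=\omega_{WP}$, because the earthquake flow is Hamiltonian. On a fixed pair of vectors the left-hand side is an entire function of $z$, so the equality holds for all $z\in\C$. Let $V_1,V_2$ be decomposed as in \eqref{eq:split}. By Proposition \ref{pr:C1},
\begin{align*}
f_z^*\omega(V_1,V_2)&=\omega_{WP}(\dot m_1+z\dot u_1^\sharp,\ \dot m_2+z\dot u_2^\sharp)\\
&=\omega_{WP}(\dot m_1,\dot m_2)+z\big(\dot u_1(\dot m_2)-\dot u_2(\dot m_1)\big)+z^2\omega_{WP}(\dot u_1^\sharp,\dot u_2^\sharp)~.
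\end{align*}
The coefficient of $z$ is $\omega_*(V_1,V_2)$, since the graph of $dL_l$ is Lagrangian.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tm:pleated} and \ref{tm:earthquake}]
By \eqref{eq:maps}, Theorem \ref{tm:thurston} and Proposition \ref{pr:C1}, the maps $\cE\circ\delta^{-1}$ and $Gr\circ\delta^{-1}$ are $C^1$. By Proposition \ref{pr:polynomial},
$$(\cE\circ\delta^{-1})^*(\omom)=f_1^*\omega-f_{-1}^*\omega=2\omega_*~,\qquad
(Gr\circ\delta^{-1})^*\omega_G^i=-2\im f_{-i}^*\omega=2\omega_*~.$$
Since $\omega_*$ is non-degenerate and the dimensions agree, both maps are local diffeomorphisms. They are bijective, so they are $C^1$ diffeomorphisms. It follows that $W_\partial=(\cE\circ\delta^{-1})\circ(Gr\circ\delta^{-1})^{-1}$ is a symplectic $C^1$ diffeomorphism.
\end{proof}

\section{Constant mean curvature surfaces}\label{sc:cmc}

\subsection{The Goldman form in a moving frame}\label{ssc:frame}

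Consider a smooth closed surface in a hyperbolic, anti-de Sitter or de Sitter manifold $M$. Let $J$ be the complex structure of $I$, and let $(e_1,e_2=Je_1)$ be a local orthonormal frame, with dual coframe $(\theta^1,\theta^2)$ and connection form $\varpi=\la\nabla e_1,e_2\ra$. Put $\theta=\theta^1+i\theta^2$ and $\beta=\theta\circ B$. For $a,b\in\C$, set
$$A_{a,b}=\frac12\begin{pmatrix}i\varpi&a\theta+ib\beta\\ a\bar\theta-ib\bar\beta&-i\varpi\end{pmatrix}~.$$
A rotation of the frame acts by a diagonal gauge transformation, so $A_{a,b}$ is a $\PSL(2,\C)$-connection on $S$. The next lemma is the usual form of the structure equations.

\begin{lemma}\label{lm:frame}
The holonomy of $M$ is that of the flat connection $A_{1,-i}$ in the hyperbolic case, and that of $A_{-i,1}$ in the de Sitter case. In the anti-de Sitter case, the left and right holonomies are those of $A_{1,1}$ and $A_{1,-1}$.
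\end{lemma}

\begin{proof}
Let $x$ be the developed surface, and let
$$\sigma_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sigma_2=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\quad\sigma_3=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.$$
Realize $\bbH^3$ and $dS^3$ as quadrics in the space of Hermitian matrices, with the form $-\det$. The frame $(x,e_1,e_2,N)$ in the first case, and $(N,e_1,e_2,x)$ in the second, can be written $(G\sigma_jG^*)_j$ with $G\in\PSL(2,\C)$. (This choice orients the upper or future boundary $\C P^1$ like $S$.) The connection $G^{-1}dG$ is flat, has the holonomy of $M$, and is of the form $\frac12\left(\begin{smallmatrix}i\varpi&\chi\\ \chi'&-i\varpi\end{smallmatrix}\right)$. The tangential parts of the derivatives of the first and last vectors of the frame are $\frac12(\chi+\overline{\chi'})$ and $\frac12(\chi-\overline{\chi'})$. They equal $(\theta,\beta)$ in $\bbH^3$, which gives $A_{1,-i}$. They equal $(-\beta,\theta)$ in $dS^3$, which gives $A_{-i,1}$ after conjugation by a constant diagonal matrix.

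Realize $AdS^3$ as $\mathrm{SU}(1,1)$, again with the form $-\det$, and write $(x,e_1,e_2,N)=G_L(\sigma_0,\sigma_1,\sigma_2,i\sigma_3)G_R^{-1}$ with $G_L,G_R\in\mathrm{SU}(1,1)$. Both connections have the above form, with $\chi'=\bar\chi$. The derivatives of $x$ and $N$ give $\frac12(\chi_L-\chi_R)=\theta$ and $\frac i2(\chi_L+\chi_R)=-\beta$. So $\chi_L=\theta+i\beta$ and $\chi_R=-(\theta-i\beta)$, and the last sign is removed by a constant conjugation. (The left metric is thus $I((1+JB)\cdot,(1+JB)\cdot)$, which is the convention of Theorem \ref{tm:mess}.)
\end{proof}

Let $\Omega$ denote the symplectic form of the moduli space under consideration, that is, $\omega_G^i$ or $\omom$.

\begin{prop}\label{pr:smooth}
Consider a smooth family of surfaces in a family of hyperbolic, anti-de Sitter or de Sitter manifolds. On the parameter space, the pull-back of $\Omega$ is $-d\lambda$, where
$$\lambda=\int_S\la\dot I,\II-HI\ra_I\,da_I~.$$
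If all the surfaces have the same constant mean curvature, this is also the pull-back of $-\omega_*$ by the map $([I],\II_0)$.
\end{prop}

\begin{proof}
Identify the orthonormal frames of the varying metrics with those of a fixed metric $I_0$, by means of the positive square root of $I_0^{-1}I$. Then the $A_{a,b}$ are connections on a fixed bundle, and \eqref{eq:goldman} applies. Put $\eta=i\beta$, and write $\alpha\cdot\alpha'=\re(\alpha\wedge\overline{\alpha'})$ for complex $1$-forms. For two variations of $A_{a,b}$,
$$2\tr(\dot A_1\wedge\dot A_2)=-\dot\varpi_1\wedge\dot\varpi_2+a^2\,\dot\theta_1\cdot\dot\theta_2+b^2\,\dot\eta_1\cdot\dot\eta_2+ab\,(\dot\eta_1\cdot\dot\theta_2-\dot\eta_2\cdot\dot\theta_1)~.$$
The last term integrates to $ab\,d\mu$, where $\mu=\int_S\eta\cdot\dot\theta$ is a $1$-form on the parameter space. In the hyperbolic and de Sitter cases the other terms are real and $ab=-i$, so $-2\im\omega=2d\mu$. In the anti-de Sitter case they are the same for the two holonomies and $ab=\pm1$, so the difference is again $2d\mu$.

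Write $\dot\theta=\theta\circ U$, so that $\dot I=I((U+U^*)\cdot,\cdot)$. Since $B$ is self-adjoint, $JBJ=B-H\cdot1$. Therefore
$$(\eta\cdot\dot\theta)(e_1,e_2)=I(JBe_1,Ue_2)-I(JBe_2,Ue_1)=-\tr(JBJU)=-\tfrac12\la\dot I,\II-HI\ra_I~,$$
and $2\mu=-\lambda$. This proves the first statement.

Finally $\II-HI=\II_0-\frac H2I$. So, if $H$ is a fixed constant, $\lambda$ is the pull-back of $\lambda_*$ minus the exact form $H\,d(\mathrm{Area})$.
\end{proof}

\subsection{Smooth dependence of CMC surfaces}

\begin{lemma}\label{lm:jacobi}
The CMC-$H$ surface depends smoothly on the point of $\cGH_{-1}$ (for $H\in\R$), of $\cGH_1$ (for $H<-2$), of $\cAF$ (for $H=0$) and of the interior of $\cAF'$ (for $|H|<2$).
\end{lemma}

\begin{proof}
By the implicit function theorem, it suffices to show that the Jacobi operator $\cL$, which linearizes $H$ under normal displacements, is invertible. In anti-de Sitter, de Sitter and hyperbolic manifolds it is, respectively,
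$$-\Delta+|B|^2+2~,\qquad-\Delta+|B|^2-2~,\qquad-\Delta+2-|B|^2~.$$
The potential is positive in the first three cases of the lemma, since $|B|^2\geq H^2/2>2$ in $\cGH_1$ and $|B|^2<2$ in $\cAF$.

In $\cAF'$, let $\varphi>0$ be a first eigenfunction of $\cL$. Its eigenvalue is non-negative. Otherwise, pushing the leaf upwards along $\varphi$ would give a surface of mean curvature less than $H$, touched from above by a leaf of mean curvature greater than $H$.

Suppose that the eigenvalue is $0$ at an interior point of $\cAF'$. Put $k=1-H^2/4>0$ and $j=\frac12|\II_0|^2$. Then $\cL=-\Delta+2k-2j$, so $j\not\equiv0$. The metric $e^{2u}I$ and the traceless form $\sqrt s\,\II_0$ define a CMC-$H$ surface whenever they satisfy the Gauss equation
$$-\Delta u+k(e^{2u}-1)+j(se^{-2u}-1)=0~.$$
Its linearization at $(0,1)$ is $\cL\dot u+j\dot s$. As $\int_Sj\varphi\,da_I>0$, this operator is onto, with kernel spanned by $(\varphi,0)$. So there is a curve of solutions $u=t\varphi+O(t^2)$, $s=1+O(t^2)$. For small $t$ they are CMC-$H$ surfaces in nearby quasifuchsian manifolds. These manifolds are in $\cAF'$, so the surfaces are leaves. But the quadratic form of their Jacobi operator takes on $\varphi$ the value
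$$\int_S\big(|d\varphi|^2+2(ke^{2u}-sje^{-2u})\varphi^2\big)da_I=4t\int_S(k+j)\varphi^3da_I+O(t^2)~,$$
which is negative for small $t<0$. This contradicts the previous paragraph.
\end{proof}

\subsection{CMC Wick rotations and the double harmonic map are symplectic}

\begin{proof}[Proof of Theorems \ref{tm:minimal} and \ref{tm:cmc}]
By Lemma \ref{lm:jacobi} and Proposition \ref{pr:smooth}, each of the maps $\cmc_H^{Hyp}$, $\cmc_H^{AdS}$ and $\cmc_H^{dS}$ is smooth and satisfies
\begin{equation}\label{eq:cmc}
(\cmc_H)^*\omega_*=-\Omega~.
\end{equation}
So each is a local diffeomorphism, and the last two are diffeomorphisms by Theorem \ref{tm:cmc-known}. In each Wick rotation the two signs cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:harmonic}]
By \eqref{eq:cmc}, it suffices to know that $\cH=(\cmc_0^{AdS})^{-1}$. We recall the argument from \cite{AAW,KS07}. Consider the maximal surface with data $(c,q)$, and let $\pm\kappa$ be its principal curvatures, with $\kappa\ge0$. Where $q\neq0$, the Gauss equation reads $\Delta\log\kappa=2(\kappa^2-1)$. Since $q$ has zeros, the strong maximum principle gives $\kappa<1$. So $\theta\pm i\beta$ are oriented coframes. By Lemma \ref{lm:frame}, $|\theta\pm i\beta|^2$ are then hyperbolic metrics whose holonomies are the left and right holonomies of $M$. As $q=\theta\bar\beta$, their $(2,0)$-parts for $c$ are $\mp iq$. These are holomorphic, so the identity is harmonic from $(S,c)$ to each metric, and the two metrics are $m(c,-iq)$ and $m(c,iq)$.
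\end{proof}

\end{document}
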